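\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Miss}{Miss}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Danzer sets and minimal sets of shears]
{On Danzer sets and minimal sets of shears: a short proof of the
Solan--Solomon--Weiss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
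Solan, Solomon and Weiss showed that $\{\varnothing\}$ and $\{\R^d\}$
are the only minimal subsystems for the action of
$\SL_d(\R)\ltimes\R^d$ on the closed subsets of $\R^d$, and thereby
answered a question of Gowers about Danzer sets. We prove their
dynamical theorem, at full strength, with no induction and no
estimates. The proof passes to a minimal set for a two-parameter group
of shears, and inside it to a minimal set for a one-parameter
subgroup. We also give a short explicit construction which answers
Gowers' question directly and recovers their
$\Omega(\log\log(1/\vre))$ bound for $\vre$-nets.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$. A \emph{Danzer set} is a subset of $\R^d$ which, for
some $s>0$, has a point in each convex set of volume $s$. Danzer asked
in 1965 whether such a set can have finite upper density. Gowers
\cite{Go} asked for more: can the number of its points in a convex set
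of volume $s$ be bounded above as well? Solan, Solomon and Weiss showed
that it cannot.

\begin{thm}[\cite{SSW}]\label{thm:gowers}
Given a Danzer set $Y\subseteq\R^d$, $n\in\N$ and $\vre>0$, some
ellipsoid of volume less than $\vre$ contains at least $n$ points of
$Y$.
\end{thm}

They derived this from a dynamical dichotomy. The group
$G=\SL_d(\R)\ltimes\R^d$ acts on the space $\X$ of closed subsets of
$\R^d$, which carries the Chabauty--Fell topology. Let $U\subset G$ be
generated by the translations and the shears
\[
\xx\mapsto \xx+(a_2x_2+\dots+a_dx_d)\,\ee_1
\qquad (a_2,\dots,a_d\in\R),
\]
and let $H\subset G$ be generated by $U$ and the matrices
\[
g_t=\diag\bigl(e^{(d-1)t},e^{-t},\dots,e^{-t}\bigr)\qquad(t\in\R).
\]

\begin{thm}[\cite{SSW}]\label{thm:main}
If $F\in\X$ and $\R^d\notin\overline{U.F}$, then
$\varnothing\in\overline{H.F}$.
\end{thm}

In particular every nonempty closed $G$-invariant subset of $\X$
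contains one of the two fixed points, which gives:

\begin{cor}[\cite{SSW}]
The system $(\X,G)$ has exactly two minimal subsystems,
$\{\varnothing\}$ and $\{\R^d\}$.
\end{cor}

The purpose of this note is to give a simpler proof of Theorem
\ref{thm:main}. The proof in \cite{SSW}, the only one we know of,
builds $\R^d$ up in stages. It first puts the condition
$\varnothing\notin\overline{H.F}$ in a uniform form that survives
limits. It then constructs a line, one point at a time, by an
induction. A second induction raises the dimension, and each of its
steps contains a third, which adds parallel subspaces one at a time.
Each stage needs its own passages to the limit.

We follow a single hole instead. In a minimal family of closed sets, an
invariant subset of $\R^d$ lies in all members or in none. Applied once
to a hyperplane and once to a point, this remark yields a ball that is
missed by an entire orbit of a one-parameter group of shears. The
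shears sweep the ball out to an empty cylinder, and $g_{-t}$ inflates
the cylinder. All three inductions and the uniform condition disappear.
The only outside fact needed is the compactness of $\X$. The argument
also gives slightly more, since $U$ can be replaced by a
two-dimensional abelian subgroup, whatever the value of $d$.

The underlying geometric fact, that a shear can move points close to
its fixed set arbitrarily far, comes from \cite[Proposition 3.1]{SSW}.
The remark on minimal families is standard; a close relative appears in
\cite[\S2.2]{CGLT}. Passing to minimal sets of unipotent subgroups is
familiar from work on the Oppenheim conjecture, see \cite{DM}. What is
new here is the use of two nested minimal sets in place of the
construction in \cite{SSW}.

There is also a direct proof of Theorem \ref{thm:gowers} in \cite{SSW},
which repeatedly maps an ellipsoid to a ball. We keep its idea of
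choosing points at rapidly growing scales, but work in fixed
coordinates and track a single slope. A few more lines then give the
remaining theorem from the introduction of \cite{SSW}.

\begin{thm}[\cite{SSW}]\label{thm:nets}
Suppose that $N\subseteq[0,1]^d$ meets all convex subsets of $[0,1]^d$
of volume $\vre$. Then one of these subsets contains
$\Omega(\log\log(1/\vre))$ points of $N$.
\end{thm}

In \S\ref{sec:remarks} we treat other diagonal flows. For background on
Danzer's problem see \cite{BW,SW} and the survey \cite{A}.

\section{Preliminaries}

We write $B(\pp,r)$ for the open ball of radius $r$ about $\pp$. The
Chabauty--Fell topology on $\X$ is generated by the sets
\[
\Hit(W)=\{Z\in\X: Z\cap W\ne\varnothing\},\qquad
\Miss(K)=\{Z\in\X: Z\cap K=\varnothing\},
\]
with $W\subseteq\R^d$ open and $K\subseteq\R^d$ compact. The space $\X$
is compact \cite{Fe}, and each element of $G$ acts on it as a
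homeomorphism.

Let $\Gamma$ be a subgroup of $G$. A nonempty closed $\Gamma$-invariant
subset of $\X$ is \emph{$\Gamma$-minimal} if it has no proper subset of
the same kind. By compactness and Zorn's lemma, every nonempty closed
$\Gamma$-invariant subset of $\X$ contains a $\Gamma$-minimal one.

\begin{lem}\label{lem:all-or-none}
Let $\cM\subseteq\X$ be $\Gamma$-minimal and let $A\subseteq\R^d$ be
$\Gamma$-invariant. Then $A$ is contained in all members of $\cM$ or in
none.
\end{lem}

\begin{proof}
The family
$\{Z\in\cM:A\subseteq Z\}=\cM\setminus\bigcup_{\pp\in A}\Miss(\{\pp\})$
is closed and $\Gamma$-invariant, so it is empty or equal to $\cM$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The dynamical argument}
Consider the group
\[
S=\{\xx\mapsto\xx+(ax_2+b)\,\ee_1 : a,b\in\R\}\subset U,
\]
and for $c\in\R$ the hyperplane $\Pi_c=\{x_2=c\}$ and the subgroup
\[
S_c=\{\xx\mapsto\xx+a(x_2-c)\,\ee_1 : a\in\R\}\subset S.
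\]
The formulas show that:
\begin{itemize}
\item[(a)] each $\Pi_c$ is $S$-invariant;
\item[(b)] $S_c$ fixes every point of $\Pi_c$;
\item[(c)] the $S_c$-orbit of a point $\xx\notin\Pi_c$ is $\xx+\R\ee_1$.
\end{itemize}
By a \emph{cylinder} we mean a set $B+\R\ee_1$, where $B$ is an open
ball.

\begin{prop}\label{prop:cylinder}
If $F\in\X$ and $\R^d\notin\overline{S.F}$, then some
$Z\in\overline{S.F}$ is disjoint from a cylinder.
\end{prop}

\begin{proof}
Take an $S$-minimal set $\cM\subseteq\overline{S.F}$. Its members are
proper subsets of $\R^d$, so one of them fails to contain some $\Pi_c$.
By (a) and Lemma \ref{lem:all-or-none}, no member of $\cM$ contains
$\Pi_c$.

Now take an $S_c$-minimal set $\cN\subseteq\cM$, a member $Z\in\cN$,
and a point $\pp\in\Pi_c\setminus Z$. By (b) and Lemma
\ref{lem:all-or-none}, no member of $\cN$ contains $\pp$.

The open sets $\Miss\bigl(\overline{B(\pp,r)}\bigr)$, $r>0$, therefore
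cover the compact set $\cN$, so one ball $B(\pp,r)$ is disjoint from
all members of $\cN$. Choose an open ball
$B\subseteq B(\pp,r)\setminus\Pi_c$. Since $B$ misses $u^{-1}.Z$ for
every $u\in S_c$, the set $Z$ misses $S_c.B$. By (c),
$S_c.B=B+\R\ee_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $S\subset U\subset H$, Proposition \ref{prop:cylinder} gives
$Z\in\overline{H.F}$ disjoint from a cylinder. The closed set
$\overline{H.F}$ is $H$-invariant, so after translating $Z$ we may take
the cylinder to be $B(0,r)+\R\ee_1$. Then $g_{-t}.Z$ misses
$B(0,e^tr)$, and so $g_{-t}.Z\to\varnothing$ as $t\to\infty$.
\end{proof}

\begin{proof}[First proof of Theorem \ref{thm:gowers}]
Let $Y$ meet all convex sets of volume $s$, and put $F=\overline Y$. If
$K$ is a closed ball of volume $s$, then $Y$ meets $h^{-1}.K$ for all
$h\in H$. Thus $H.F$ avoids the neighborhood $\Miss(K)$ of
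$\varnothing$, and Theorem \ref{thm:main} gives
$\R^d\in\overline{U.F}$.

Choose disjoint open balls $W_1,\dots,W_n$ inside a ball $B$ of volume
less than $\vre$. The neighborhood $\bigcap_i\Hit(W_i)$ of $\R^d$
contains $u.F$ for some $u\in U$. The $W_i$ are open, so $u.Y$ meets
each of them too, and $u^{-1}.B$ is the required ellipsoid.
\end{proof}

\subsection{An explicit construction}\label{sec:explicit}
The next proof uses nothing from the preceding ones.

\begin{proof}[Second proof of Theorem \ref{thm:gowers}]
After a dilation, $Y$ meets all convex sets of volume $1$. Fix
$0<\eta\le1/2$ and put $\eta_k=\eta^{3^{n-k}}$ for $1\le k\le n$, so
that $\eta_k=\eta_{k+1}^3\le\eta_{k+1}/4$. Set $a_0=0$. For
$k=1,\dots,n$ in turn, pick a point $\pp_k\in Y$ in the parallelepiped
\[
T_k=\bigl\{(x_1,x_2): 0\le x_1-a_{k-1}x_2\le\eta_k^{-1},\
\eta_k\le x_2\le2\eta_k\bigr\}\times[0,1]^{d-2},
\]
which has volume $1$, and write its first two coordinates as
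$(a_ky_k,\,y_k)$. The points are distinct because the intervals
$[\eta_k,2\eta_k]$ are disjoint, and their slopes $a_k$ satisfy
\begin{equation}\label{eq:slopes}
0\le a_k-a_{k-1}\le\eta_k^{-2}.
\end{equation}
Summing these bounds, which decrease geometrically, we get for $k<n$
\[
0\le(a_n-a_k)\,y_k\le2\eta_{k+1}^{-2}\cdot2\eta_k=4\eta_{k+1}\le4\eta .
\]
Hence $\pp_1,\dots,\pp_n$ all lie in the parallelepiped
\[
K=\bigl\{(x_1,x_2):0\le a_nx_2-x_1\le4\eta,\ 0\le x_2\le2\eta\bigr\}
\times[0,1]^{d-2}
\]
of volume $8\eta^2$. Being an affine image of the unit cube, $K$ lies
in an ellipsoid of volume $8\eta^2c_d$, where $c_d$ is the volume of
the ball circumscribed about that cube. This is less than $\vre$ when
$\eta$ is small.
\end{proof}

\section{The finitary statement}

To prove Theorem \ref{thm:nets} we only have to see how much room the
last construction takes.

\begin{prop}\label{prop:finite}
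Let $n\in\N$, $R\ge4^{3^n}$ and $Q=[0,R]^d$. If $Y\subseteq Q$ meets
all convex subsets of $Q$ of volume $1$, then one of these subsets
contains at least $n$ points of $Y$.
\end{prop}

\begin{proof}
Run the construction of \S\ref{sec:explicit} with $\eta=1/4$. Suppose
$\pp_1,\dots,\pp_{k-1}$ have been chosen. On $T_k$ the coordinates
$x_2,\dots,x_d$ lie in $[0,1]$, and by \eqref{eq:slopes}
\[
0\le x_1\le\bigl(a_{k-1}+\eta_k^{-2}\bigr)x_2
\le\sum_{i=1}^k\eta_i^{-2}\le2\eta_1^{-2}\le\eta_1^{-3}=4^{3^n}.
\]
So $T_k\subseteq Q$, and $\pp_k$ can be chosen. We end with a convex
set $K\cap Q$ of volume at most $1/2$ containing $n$ points of $Y$. For
$0\le\tau\le1$ the convex sets $(1-\tau)(K\cap Q)+\tau Q$ lie between
$K\cap Q$ and $Q$. Their volume is continuous in $\tau$, so one of them
has volume $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nets}]
We may assume $\vre\le64^{-d}$. Put $R=\vre^{-1/d}$ and
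$n=\lfloor\log_3\log_4R\rfloor=\Omega(\log\log(1/\vre))$. Apply
Proposition \ref{prop:finite} to the dilate $RN$, and scale back.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Other diagonal flows}
It is stated in \cite[Theorem 5.1]{SSW}, with the proof left as an
adaptation, that orbit closures contain $\varnothing$ or $\R^d$ also
for the groups $H'$ below. The argument above covers this case after a
change of notation.

\begin{thm}
Let $g'_t=\diag(e^{\lambda_1t},\dots,e^{\lambda_dt})$ be a nontrivial
one-parameter subgroup of $\SL_d(\R)$. Let $U'$ be generated by the
translations and all $h\in\SL_d(\R)$ with $g'_thg'_{-t}\to1$ as
$t\to-\infty$, and let $H'$ be generated by $U'$ and $\{g'_t\}$. If
$F\in\X$ and $\R^d\notin\overline{U'.F}$, then
$\varnothing\in\overline{H'.F}$.
\end{thm}

\begin{proof}
Let $V$ be the span of the $\ee_i$ with $\lambda_i\ge0$, and fix $j$
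with $\lambda_j<0$. Redefine $\Pi_c=\{x_j=c\}$ and
\[
S=\{\xx\mapsto\xx+x_j\mathbf a+\mathbf b:\mathbf a,\mathbf b\in V\},
\qquad
S_c=\{\xx\mapsto\xx+(x_j-c)\mathbf a:\mathbf a\in V\}.
\]
Then $S\subseteq U'$, because $\lambda_i>\lambda_j$ whenever
$\ee_i\in V$. Properties (a)--(c) hold with $V$ in place of $\R\ee_1$.
So the proof of Proposition \ref{prop:cylinder}, followed by a
translation, gives $Z\in\overline{H'.F}$ disjoint from some $B(0,r)+V$.
As $t\to\infty$, the map $g'_{-t}$ preserves $V$ and expands the
remaining coordinates exponentially. Hence $g'_{-t}.Z\to\varnothing$.
\end{proof}

\subsection{The bound in Theorem \ref{thm:nets}}
The longer computation in \cite[\S4]{SSW} gives the same order of
growth as ours with a better constant. Linial has asked whether
$\log\log(1/\vre)$ can be replaced by $\log(1/\vre)$, see
\cite[\S5.3]{SSW}. The arguments here make no progress on that
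question.

\end{document}
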